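# A first-moment proof of Ancona's inequalities for random walks with unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved Ancona's inequalities, and identified the Martin boundary, for random walks with superexponential tails on hyperbolic groups. We give a short proof. Every path between two opposite sides of a point $y$ has visual length at least $1/2$ as seen from $y$. A walk conditioned on its endpoints spends polynomial expected time on each sphere about $y$. Taking the expectation of the first fact and inserting the second gives Ancona's inequality. We also treat all of Gouëzel's cases at the spectral radius, his strong Ancona inequalities, and his counterexample for exponential tails.

## 1. Introduction

Let $\Gamma$ be a finitely generated group with word metric $d$, and write $|g|=d(e,g)$. A finite positive measure $\mu$ on $\Gamma$ is *admissible* if its support generates $\Gamma$ as a semigroup. It has *superexponential tails* if $\sum_s \lambda^{|s|}\mu(s)<\infty$ for every $\lambda>1$, and *exponential tails* if this holds for some $\lambda>1$. Its Green function and Martin kernels are
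$$G(x,z)=G_\mu(x,z)=\sum_{n\ge0}\mu^n(x^{-1}z),\qquad K_z=\frac{G(\cdot,z)}{G(e,z)}.$$
The Martin boundary is the set of pointwise limits of $K_z$ as $z\to\infty$.

**Theorem A** (Gouëzel [G15, Theorems 1.2 and 1.3]). *Let $\Gamma$ be a nonelementary hyperbolic group. Let $\mu$ be admissible, with superexponential tails and finite Green function. Assume one of the following:*

- *(a) $G_{r\mu}$ is finite for some $r>1$;*
- *(b) $\mu$ is symmetric;*
- *(c) $\Gamma$ is free;*
- *(d) $\Gamma$ is a cocompact lattice in $\mathrm{PSL}(2,\mathbb R)$.*

*Then there is $C$ such that, whenever $y$ lies on a geodesic from $x$ to $z$,*
$$C^{-1}G(x,y)G(y,z)\le G(x,z)\le C\,G(x,y)G(y,z).\tag{1}$$
*Moreover, the Martin boundary coincides with the Gromov boundary $\partial\Gamma$.*

Case (a) is the principal one, since it is automatic for probability measures. The other cases matter only at the spectral radius.

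### Previous proofs

For finite support, case (a) is due to Ancona [A], and cases (b) and (d) to Gouëzel–Lalley [GL] and Gouëzel [G14].

The proof in [G15] has two stages. First, paths avoiding a large ball are shown to have superexponentially small weight. Then an induction over scales from [GL] turns this into (1). In case (b) the first stage uses the Bonk–Schramm embedding, randomly chosen thick barriers, and a surgery on paths with long jumps.

Gekhtman, Gerasimov, Potyagailo and Yang [GGPY] gave another proof for probability measures, as part of a generalization to Floyd metrics. It also works through a sequence of scales. See [DG] and [LY] for later extensions. The proofs in [G15] and [GGPY] are the simplest I know of for infinite support.

### What is new

The contribution is the proof. Proposition 2 derives (1) from a polynomial bound on *expected* occupation times, by taking a single expectation. It needs no estimate for avoiding balls, no induction over scales, no barriers and no surgery.

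Sections 2 and 3 contain the entire proof of (1) in cases (a) and (c). Section 4 identifies the Martin boundary. Section 5 proves the occupation bound in case (b). In cases (a) and (b) the proof uses only one explicit exponential moment, so it gives slightly more than Theorem A.

Case (d), in Section 6, needs a separate planar argument. There I keep the random rays of [G14], but replace the induction and the surgery by a union bound.

The two appendices are not needed for Theorem A. They give short proofs of the two other substantial results of [G15].

Apart from elementary hyperbolic geometry [BH], the only outside results used in the proofs are the classical theorems of Kesten, Kingman, Birkhoff and Baire. These appear only in Section 6 and Appendix B. Ingredients borrowed from the papers above are credited and reproved.

## 2. Bridges

Write $S_k$ and $B_k$ for the sphere and ball of radius $k$ about $e$. The letters $C,c$ denote positive constants that may change from line to line. The Gromov product is
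$$(a|b)_y=\tfrac12\big(d(a,y)+d(b,y)-d(a,b)\big),\qquad (a|b)=(a|b)_e .$$
Hyperbolicity means that $(a|b)\ge\min\{(a|w),(w|b)\}-\delta$ for all $a,b,w$.

A path $(X_0,\dots,X_T)$ has weight $\prod_{t<T}\mu(X_t^{-1}X_{t+1})$, and $G(x,z)$ is the total weight of the paths from $x$ to $z$. Dividing the weights by $G(x,z)$ gives a probability measure $\mathbb P_{x,z}$ on these finite paths, called the *bridge*. Its expected number of visits to $a$ is
$$L_{x,z}(a)=\frac{G(x,a)G(a,z)}{G(x,z)}.$$
Put $L_{x,z}(S)=\sum_{a\in S}L_{x,z}(a)$.

The paths from $x$ that end at their first visit to $a$ have total weight $G(x,a)/G(e,e)$. Hence
$$L_{x,z}(a)=G(e,e)\,\mathbb P_{x,z}(X\text{ visits }a)\le G(e,e).\tag{2}$$
This is the left inequality in (1). The right inequality says that $L_{x,z}(y)\ge c$. It is trivial when $x=z$, since $G(e,e)\ge1$.

Let $\Lambda=G(e,e)/\min_{|s|=1}G(e,s)$. Applying (2) to neighbouring points gives the Harnack inequality
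$$G(x',z')\le\Lambda^{d(x,x')+d(z,z')}G(x,z).\tag{3}$$
In particular, the expected number of steps of the bridge from $a$ to $as$ is
$$\frac{G(x,a)\mu(s)G(as,z)}{G(x,z)}\le\Lambda^{|s|}\mu(s)\,L_{x,z}(a).\tag{4}$$

Let $S$ be a finite set. Condition on a visit to $S$, on the path up to its first visit, and on the path from its last visit onward. The part in between is then a bridge between two points of $S$. Therefore
$$L_{x,z}(S)\le\max_{a,b\in S}L_{a,b}(S).\tag{5}$$

Finally, put $H(g)=G(e,g)G(g,e)$. By (2), $H(g)=G(e,e)^2\,\mathbb P_{e,e}(X\text{ visits }g)$. Since the bridge is a finite path,
$$H(g)\to0\quad\text{as }|g|\to\infty.\tag{6}$$

## 3. The first-moment argument

Fix $q\in(0,1)$ with $q^{-2\delta}\le2$. The following chain inequality is the standard one behind the construction of visual metrics [BH, Chapter III.H].

**Lemma 1.** *For any points $a_0,\dots,a_T$ with $T\ge1$,*
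$$q^{(a_0|a_T)}\le2\sum_{t<T}q^{(a_t|a_{t+1})}.$$

*Proof.* Use induction on $T$, and call the sum $\Sigma$. Choose $t$ such that the terms before the $t$-th one add up to at most $\Sigma/2$, and so do the terms after it. Then each of
$$q^{(a_0|a_t)},\qquad q^{(a_t|a_{t+1})},\qquad q^{(a_{t+1}|a_T)}$$
is at most $\Sigma$. Here we omit the first if $t=0$ and the last if $t=T-1$. At most two applications of hyperbolicity give $q^{(a_0|a_T)}\le q^{-2\delta}\Sigma\le 2\Sigma$. ∎

**Proposition 2.** *Suppose that*
$$L_{x,z}(S_k)\le Ck^2\qquad\text{for all }k\ge1\text{ and }x,z\in S_k.\tag{7}$$
*Then (1) holds.*

*Proof.* By (5), the bound (7) holds for all $x,z\in\Gamma$. In (1) we may assume that $y=e$ and $x\ne z$, so that $(x|z)=0$. By Lemma 1, every path from $x$ to $z$ satisfies
$$1\le2\sum_{t<T}q^{(X_t|X_{t+1})}.$$
Take expectations, using (4) and $(a|as)\ge|a|-|s|$:
$$1\le2M\sum_{k\ge0}q^kL_{x,z}(S_k),\qquad M=\sum_s(\Lambda/q)^{|s|}\mu(s)<\infty.$$
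By (7) there is $n$, independent of $x$ and $z$, such that the terms with $k>n$ contribute at most $1/2$ to the right side. Using (3), we conclude that
$$\frac1{4M}\le L_{x,z}(B_n)\le \#B_n\,\Lambda^{2n}L_{x,z}(e).\qquad∎$$

**Proof of (1) in case (a).** Let $x,z\in S_k$, and let $T$ be the length of the bridge. By Jensen's inequality, and (3) for both $\mu$ and $r\mu$,
$$r^{\mathbb E_{x,z}T}\le\mathbb E_{x,z}\,r^T=\frac{G_{r\mu}(x,z)}{G_\mu(x,z)}\le C^k.$$
Hence $L_{x,z}(S_k)\le1+\mathbb E_{x,z}T\le Ck$, and Proposition 2 applies. ∎

The comparison with $r\mu$ is also used in [G15] and [GGPY], to bound the tail of $T$. Only the mean is needed here.

**Proof of (1) in case (c).** By (3) and the stability of quasi-geodesics, (1) does not depend on the generating set. So assume that the Cayley graph is a tree, and that $x\neq z$. Every path from $x$ to $z$ has a step from some $a$ to $as$ with $y\in[a,as]$. For each $s$ there are $|s|+1$ such points $a$, all within distance $|s|$ of $y$. By (3) and (4),
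$$1\le L_{x,z}(y)\sum_s(|s|+1)\Lambda^{3|s|}\mu(s).\qquad∎$$

## 4. The Martin boundary

That (1) determines the Martin boundary goes back to Ancona. Here is a direct argument, valid in all four cases.

A point $y$ with $(a|b)_y\le D$ lies at bounded distance from a geodesic $[a,b]$. So (1) and (3) give
$$G(a,b)\le C_D\,G(a,y)G(y,b)\qquad\text{if }(a|b)_y\le D.\tag{8}$$

Let $\xi\in\partial\Gamma$, and let $(y_j)$ be a geodesic ray from $e$ to $\xi$. By (3), any sequence $z_n\to\xi$ has a subsequence along which $K_{z_n}$ converges to a positive function $u$ with $u(e)=1$. By (3) and dominated convergence, $u$ is harmonic: $u(a)=\sum_s\mu(s)u(as)$.

If $j\ge|a|+\delta$, then $(a|z_n)_{y_j}\le2\delta$ for large $n$. Thus (2) and (8) give
$$c\,G(a,y_j)u(y_j)\le u(a)\le C\,G(a,y_j)u(y_j)\qquad(j\ge|a|+\delta).\tag{9}$$
Every harmonic function $w\ge0$ satisfies $w(a)\ge G(a,y_j)w(y_j)/G(e,e)$, as one sees by stopping paths at $y_j$. Dividing by (9), we get
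$$\inf_\Gamma\frac wu\ \ge\ c\,\limsup_{j\to\infty}\frac{w(y_j)}{u(y_j)}.$$

Suppose that $v$ is harmonic and $f=v/u$ is bounded. Apply the last inequality to $w=v-(\inf f)u$ and to $w=(\sup f)u-v$. It shows that $f(y_j)$ tends both to $\inf f$ and to $\sup f$. So $f$ is constant, which means that $u$ is minimal.

If $v$ is another limit at $\xi$, then (9) at $a$ and at $e$ shows that $u(a)$ and $v(a)$ are both comparable to $G(a,y_j)/G(e,y_j)$ for large $j$. So $v/u$ is bounded, and $v=u$. Hence $K_z$ has a limit $K_\xi$ as $z\to\xi$.

Let $\eta\ne\xi$. The products $(y_j|z)$ stay bounded, uniformly in $j$, as $z\to\eta$. So (8) gives $K_\eta(y_j)\le C_{\xi,\eta}\,G(y_j,e)$. On the other hand, (9) gives $K_\xi(y_j)\ge c/G(e,y_j)$. By (6), $K_\eta(y_j)/K_\xi(y_j)\to0$, so $K_\eta\ne K_\xi$.

Since $\Gamma\cup\partial\Gamma$ is compact, a sequence tending to infinity therefore converges in the Martin compactification exactly when it converges in $\Gamma\cup\partial\Gamma$. So the two compactifications coincide. ∎

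**Remark.** One may take $q$ arbitrarily close to $1$, and Section 5 uses no tail assumption. So in cases (a) and (b), Theorem A holds as soon as $\sum_s\lambda^{|s|}\mu(s)<\infty$ for a single $\lambda>\Lambda$.

## 5. Symmetric measures

We prove (7) by bounding the norm of $G$ restricted to a sphere. We use the following fact twice.

**(F)** *Given $w$, $k$ and $D$, at most $C_D$ points $g\in S_k$ satisfy $|g|+d(g,w)\le|w|+D$.*

Indeed, such a point has $(g|w)\ge k-D/2$. By hyperbolicity, any two of them are within distance $D+2\delta$.

The next lemma and its proof are from [G14, Lemmas 2.4 and 2.5]. It does not need symmetry.

**Lemma 3.** *$\sum_{g\in S_k}H(g)\le C$ for all $k$.*

*Proof.* Take three elements of infinite order whose six fixed points in $\partial\Gamma$ are distinct. Suitable large powers $a_1,a_2,a_3$ of them satisfy, for some $D$ and all $i\ne j$,
$$(a_i|a_j)\le D,\qquad(a_i^{-1}|a_j^{-1})\le D,\qquad|a_i|>4D+6\delta.$$
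Given $g$ and $h$, at most one $i$ has $(g^{-1}|a_i)>D+\delta$, and at most one has $(a_i^{-1}|h)>D+\delta$. Let $a$ be one of the remaining $a_i$. Then $(a|ah)=|a|-(a^{-1}|h)>D+2\delta$, so hyperbolicity forces $(g^{-1}|ah)\le D+2\delta$. Hence
$$|gah|=|g|+|a|+|h|-2(a^{-1}|h)-2(g^{-1}|ah)\ge|g|+|h|.$$
So $(g,h)\mapsto gah$ maps $S_k\times S_k$ into a bounded number of spheres. By (F), its fibres have bounded size.

For $r\in[1/2,1)$, let $H_r$ be the function $H$ of the measure $r\mu$. It is summable, because $\sum_gH_r(g)=\sum_n(n+1)r^n\mu^n(e)$. So $U_r=\sup_k\sum_{S_k}H_r$ is finite. By (2), $H_r(g)H_r(h)\le CH_r(gah)$ with $C$ independent of $r$. Summing over $S_k\times S_k$ gives $U_r^2\le CU_r$. Thus $U_r\le C$, and we let $r\uparrow1$. ∎

The next proof is the argument of Haagerup [H] for the rapid decay property, as extended to hyperbolic groups by Jolissaint and de la Harpe [dlH].

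**Lemma 4.** *If $\mu$ is symmetric and $k\ge1$, the matrix $Q=(G(a,b))_{a,b\in S_k}$ has $\ell^2$ operator norm at most $Ck$.*

*Proof.* For $0\le\ell\le2k$, let $Q_\ell$ retain only the entries with $d(a,b)=\ell$. It suffices to show that $\|Q_\ell\|\le C$.

Put $j=\lceil\ell/2\rceil$. For each $a\in S_k$, choose $\pi(a)\in S_{k-j}$ on a geodesic $[e,a]$. Divide $Q_\ell$ into blocks according to $(\pi(a),\pi(b))$. If $d(a,b)=\ell$, then $(a|b)\ge k-j$, so $d(\pi(a),\pi(b))\le4\delta$. Each row or column of blocks therefore has boundedly many nonzero blocks.

Within one block, each $w\in S_\ell$ arises as $a^{-1}b$ boundedly often. Indeed, $g=a^{-1}\pi(a)\in S_j$ satisfies $|g|+d(g,w)\le|w|+1+4\delta$, so (F) applies. By symmetry, $G(e,w)^2=H(w)$. Lemma 3 now bounds the Hilbert–Schmidt norm of every block by a constant. ∎

**Proof of (1) in case (b).** Let $x,z\in S_k$, and let $V$ be the number of visits of the bridge to $S_k$. The expected number of $k$-tuples $t_1\le\dots\le t_k$ of visit times is $Q^{k+1}(x,z)/G(x,z)$. Since $G(x,z)\ge\Lambda^{-2k}$,
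$$(\mathbb E_{x,z}V)^k\le\mathbb E_{x,z}V^k\le k!\,\frac{Q^{k+1}(x,z)}{G(x,z)}\le k^k(Ck)^{k+1}\Lambda^{2k}.$$
Taking $k$-th roots gives (7). ∎

## 6. Cocompact Fuchsian groups

Identify $\Gamma$ with the orbit of a point of $\mathbb H^2$ with trivial stabilizer. The word metric and the hyperbolic metric are bi-Lipschitz on $\Gamma$. Fix $R$ larger than the covering radius of $\Gamma$ and than the hyperbolic distance from $e$ to each generator.

For a path $X$, let $\widehat X$ be the curve that joins its consecutive points by hyperbolic segments. Say that $\widehat X$ *passes* $b\in\Gamma$ when it comes within hyperbolic distance $R$ of $b$.

**Lemma 5.** *For $x\ne z$,*
$$\mathbb P_{x,z}\big(\widehat X\text{ passes }b_1,\dots,b_p\text{ in this order}\big)\le C_p\,\frac{G(x,b_1)G(b_1,b_2)\cdots G(b_p,z)}{G(x,z)}.$$

*Proof.* If one step, from $a$ to $as$, passes $b_i,\dots,b_j$, then these points lie within word distance $C(|s|+1)$ of $a$. For each $s$ there are thus at most $C^{|s|+1}$ possible $a$. Sum over all such steps, using (3) and the tail assumption. For any $u,v\in\Gamma$ we get
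$$\sum_{(a,s)}G(u,a)\mu(s)G(as,v)\le C_p\,G(u,b_i)G(b_i,b_{i+1})\cdots G(b_j,v).$$
There are $2^{p-1}$ ways to split $b_1,\dots,b_p$ into consecutive groups, each passed by a different step. For each splitting, apply this bound to the groups in turn. ∎

We use simple random walk on $\Gamma$, started at $e$, as a source of rays. By Kesten's theorem its Markov operator has norm $\rho<1$, so its $n$-step probabilities are at most $\rho^n$. By Borel–Cantelli it escapes at linear speed. Its angular increments are therefore summable, and it converges to a point of the circle. The support of the limit law is closed and $\Gamma$-invariant, so it is the whole circle.

The following estimate comes from [G14, Appendix A].

**Lemma 6.** *There is $\kappa\in(0,1)$ such that two independent simple random walks $\xi,\eta$ almost surely satisfy $\sup_{k,l\ge0}\kappa^{-k-l}G(\xi_k,\eta_l)<\infty$.*

*Proof.* Put $\zeta_{-k}=\xi_k$ and $\zeta_l=\eta_l$. This two-sided walk has i.i.d. increments. The stationary process
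$$\phi(i,j)=-\log\big(G(\zeta_i,\zeta_j)/G(e,e)\big)$$
is subadditive by (2), and Lipschitz in $i$ and $j$ by (3). By Kingman's theorem, $\phi(0,n)/n$ tends to a constant $\beta$, almost surely and in mean.

Since $\zeta_n$ and $\zeta_n^{-1}$ have the same law, Jensen's inequality and Lemma 3 give
$$2\,\mathbb E\phi(0,n)\ge-\log\mathbb EH(\zeta_n)\ge-\log\big(C(n+1)\rho^n\big).$$
So $\beta>0$.

Choose $A$ such that, with positive probability, $\phi(0,n)\ge\beta n/2-A$ for all $n\ge0$. By Birkhoff's theorem, almost surely each $k$ admits $k'\ge k$, with $k'=k+o(k)$, such that this event holds for the walk started at time $-k'$. The Lipschitz bound then gives $\phi(-k,l)\ge\beta(k+l)/2-A-o(k)$, uniformly in $l$. Take $\kappa=\exp(-\beta/4)$. ∎

**Proof of (1) in case (d).** Fix $\alpha>0$ with the following property. If two points subtend an angle at least $\pi/2$ at a point $p$ and are far enough from it, then they subtend an angle at least $\alpha$ at every point within distance $R$ of $p$.

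*The rays.* Let $N$ be an integer, to be chosen later. Below, constants written $C$ do not depend on $N$. Sampling sufficiently many independent walks gives finitely many paths $\xi^i$ such that every arc of length $\alpha/2$ contains the limits of at least $N$ of them, and
$$G(\xi^i_k,\xi^j_l)\le C_N\,\kappa^{k+l}\qquad(i\ne j;\ k,l\ge0).\tag{10}$$
Outside some disc about $e$, each curve $\widehat{\xi^i}$ stays at an angle less than $\alpha/4$ from its limit.

Consider a curve outside this disc whose endpoints subtend an angle at least $\alpha$ at $e$. It crosses a sector of angle $\alpha$ from side to side. At least $N$ of the rays cross that sector from the disc to infinity, so the curve meets at least $N$ rays.

*A bridge far from $y$ crosses many rays.* Let $x\ne z$. Let $\sigma$ be the unit-speed hyperbolic segment from $x$ to $z$, parametrized so that $\sigma(0)$ is at bounded distance from $y$. Let $\ell(t)$ be the hyperbolic distance from $\sigma(t)$ to $\widehat X$.

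Suppose that $\ell(0)\ge n$, where the integer $n$ is large in terms of $N$. Adapting the usual proof of the Morse lemma, choose $t$ maximizing $\ell(t)-|t|/2$, and put $m=\ell(t)$. Then
$$m\ge n+|t|/2,\qquad \ell(t')\le m+|t'-t|/2\quad\text{for all }t'.$$
So $\widehat X$ has a point within distance $3m$ of $\sigma(t-4m)$, and one within distance $3m$ of $\sigma(t+4m)$. If either parameter is outside the domain of $\sigma$, use the corresponding endpoint $x$ or $z$ instead.

These two points are at distance between $m$ and $7m$ from $\sigma(t)$. They subtend an angle at least $\pi/2$ there, because $\sinh 3m/\sinh 4m$ is small. Choose $g\in\Gamma$ within distance $R$ of $\sigma(t)$. The part of $\widehat X$ between the two points meets at least $N$ of the translated rays $g\widehat{\xi^i}$.

Round $m$ down to an integer. We have shown that $\widehat X$ passes, in order, points
$$ga,\quad g\xi^{i_1}_{k_1},\ \dots,\ g\xi^{i_N}_{k_N},\quad gb,$$
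where $m\ge n$, the indices $i_1,\dots,i_N$ are distinct, every $k_j\ge m/C$, and $d(y,g),|a|,|b|\le Cm$.

*The union bound.* Fix these data and apply Lemma 5. Use (3) to replace $a$ and $b$ by $e$, and then use (10) and (2). The probability of passing these points is at most
$$C_N\,C^m\,L_{x,z}(g)\,\kappa^{2(k_1+\dots+k_N)}\le C_N\,C^m\,\kappa^{2(k_1+\dots+k_N)}.$$
There are at most $C^m$ choices of $(g,a,b)$. Summing over all the data gives
$$\mathbb P_{x,z}\big(\ell(0)\ge n\big)\le C_N\sum_{m\ge n}C^m\kappa^{2Nm/C}.$$
Choose $N$ so that the series converges, and then $n$ so that the right side is at most $1/2$. With probability at least $1/2$, the curve $\widehat X$ then passes a point within word distance $Cn$ of $y$. Lemma 5 with $p=1$, together with (3), gives $L_{x,z}(y)\ge c$. ∎

This completes the proof of Theorem A.

## Appendix A. Strong Ancona inequalities

In [G15, §4.6] the following estimate is proved using Green functions of subdomains and signed harmonic functions with growth control. It follows directly from (1). The point is to study a single function with values in $[0,1]$. The oscillation argument is of the kind used for jump processes in [BL].

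**Theorem B.** *Let $\mu$ be admissible on a hyperbolic group, with superexponential tails and a finite Green function satisfying (1). For every $D\geq0$ there are $C$ and $\theta<1$ such that*
$$\left|\frac{G(x,z)\,G(x',z')}{G(x',z)\,G(x,z')}-1\right|\le C\theta^{(x|x')}$$
*whenever $(x|z),(x|z'),(x'|z),(x'|z')\le D$.*

The tree configurations of [G15] take this form after translating the branch point of $z,z'$ to $e$.

*Proof.* Assume $z\ne z'$. Put $h=K_z+K_{z'}$ and $f=K_z/h$. The mixture
$$\mathbb P_a=f(a)\,\mathbb P_{a,z}+(1-f(a))\,\mathbb P_{a,z'}$$
is the Markov chain with transitions $\mu(a^{-1}b)h(b)/h(a)$, which can die only at $z$ or $z'$. It ends at $z$ with probability $f(a)$. By (2), it visits $b$ with probability $G(a,b)h(b)/(G(e,e)h(a))$.

Let $(y_j)$ be a geodesic from $e$ to $x$. For integers $j\le|x|$, let $\Omega_j=\{a:(a|x)\ge j\}$, and let $\omega_j\le1$ be the oscillation of $f$ on $\Omega_j$.

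Suppose that $(b|x)\le j\le(a|x)$ and $(a|x)-(b|x)>\delta$. Hyperbolicity gives $(a|b)\le(b|x)+\delta$, $(a|y_j)\ge j-\delta$ and $(b|y_j)\ge(b|x)-\delta$. Thus
$$(a|b)_{y_j}=(a|b)+j-(a|y_j)-(b|y_j)\le3\delta.\tag{11}$$

Let $J>\delta$ be a large integer. Take $j$ with $J+D<j\le|x|$, take $a\in\Omega_j$, and put $y'=y_{j-J}$. By (8) and (11), $h(a)\le CG(a,y_j)h(y_j)$. So the chain from $a$ visits $y_j$ with probability at least $2c_0$, for some $c_0>0$ independent of $J$.

For $b\notin\Omega_{j-J}$, the same inequalities and (2) give
$$\frac{G(b,y_j)h(y_j)}{h(b)}\le C\,\frac{G(b,y')G(y',y_j)\,G(y_j,y')h(y')}{G(b,y')h(y')}=C\,H(y'^{-1}y_j).$$
By (6), we can fix $J$ so that this is at most $c_0$.

Let $\tau$ be the first time that the chain is at $y_j$ or outside $\Omega_{j-J}$. This happens no later than its first visit to $\{z,z'\}$. By the Markov property,
$$f(a)=\mathbb E_af(X_\tau),\qquad \mathbb P_a(X_\tau=y_j)\ge c_0.$$

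For $i>J+\delta$, the event $X_\tau\notin\Omega_{j-i}$ requires a step from some $b\in\Omega_{j-J}$ to some $bs\notin\Omega_{j-i}$. Then $|s|>i-J$, and (11) gives $d(b,y')\le|s|+3\delta$. By (2) and (4), this event has probability at most
$$p_i=G(e,e)\sum_{|s|>i-J}\#B_{|s|+3\delta}\,\Lambda^{|s|}\mu(s).$$
The tail assumption gives $\sum_i2^ip_i<\infty$.

For two starting points in $\Omega_j$, couple the two values of $X_\tau$ so that they agree with probability at least $c_0$. For integers $j>I>J+D+\delta$ this gives
$$\omega_j\le(1-c_0)\,\omega_{j-I}+2\sum_{i\ge I}p_i\,\omega_{j-i-1}.$$
Choose $I$ with $2\sum_{i\ge I}2^{i+1}p_i\le c_0/2$. Then choose $\theta\in[1/2,1)$ with $(1-c_0)\theta^{-I}\le1-c_0/2$. The bound $\omega_j\le\theta^{j-I}$ is trivial for $j\le I$, and follows for larger $j$ by induction.

Hence $|f(x)-f(x')|\le C\theta^{(x|x')}$. By (2) and (8) with $y=e$, the ratio $K_z/K_{z'}=f/(1-f)$ is bounded above and below at $x$ and $x'$. The theorem follows. ∎

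Suppose that $\mu$ is a symmetric probability measure and $G_{r_0\mu}$ is finite. Then the constants in Theorems A and B are uniform over the measures $r\mu$ with $1\le r\le r_0$. Indeed, the moments and the functions $G$ and $H$ are bounded by those of $r_0\mu$, and $\Lambda\le G_{r_0\mu}(e,e)/\min_{|s|=1}G_\mu(e,s)$.

This uniform statement is the input from which [G15] obtains its local limit theorem (Theorem 1.4 there), by citing [GL, Theorem 9.1] and [G14, Theorem 3.1]. I do not reprove or simplify those two results.

## Appendix B. Exponential tails are not enough

A Baire category argument replaces the explicit construction of [G15, §3]. It keeps Gouëzel's idea that a single long jump can dominate the Green function.

**Theorem C** ([G15, Theorem 1.1]). *Let $\Gamma$ be finitely generated and nonamenable, and let $y_n\to\infty$. There is an admissible symmetric probability measure with exponential tails for which $K_{y_n}$ does not converge.*

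*Proof.* Let $P_\mu$ be the operator on $\ell^2(\Gamma)$ with matrix $\mu(a^{-1}b)$. By Kesten's theorem it has norm $\rho<1$ for simple random walk. Fix $\lambda>1$ and $\kappa$ with $\lambda\rho<\kappa<1$, and write $\tilde\mu(g)=\lambda^{|g|}\mu(g)$.

The symmetric probability measures with $\tilde\mu\in\ell^1$ form a complete metric space for the distance $\|\tilde\mu-\tilde\nu\|_1$. Those that charge every generator and satisfy $\|P_{\tilde\mu}\|<\kappa$ form a nonempty open subset $\mathcal M$.

On $\mathcal M$, the operator $G_\mu=(1-P_\mu)^{-1}$ has norm at most $C_0=(1-\kappa)^{-1}$. The resolvent identity gives
$$\|G_\mu-G_\nu\|\le C_0^2\,\|\mu-\nu\|_1.\tag{12}$$
Also $\lambda^{|g|}G_\mu(e,g)\le G_{\tilde\mu}(e,g)$, and the right side is square-summable in $g$. So $G_\mu(e,g)=o(\lambda^{-|g|})$.

Put $C_1=4C_0^2+3$, and fix a finite set $A\ni e$ with $\#A>C_1^2$. For $a\in A$ and $N\ge1$, let
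$$U_{a,N}=\big\{\mu\in\mathcal M:\ \|G_\mu(\cdot,y_n)\|_{\ell^2(A)}<C_1G_\mu(a,y_n)\text{ for some }n\ge N\big\}.$$
This set is open by (12).

It is also dense. Given $\mu\in\mathcal M$, put $t_n=\|G_\mu(\cdot,y_n)\|_{\ell^2(A)}=o(\lambda^{-|y_n|})$ and
$$\mu_n=(1-t_n)\mu+\tfrac{t_n}2\big(\delta_{a^{-1}y_n}+\delta_{y_n^{-1}a}\big).$$
Then $\mu_n\in\mathcal M$ for large $n$, and $\mu_n\to\mu$. By (12), $\|G_{\mu_n}(\cdot,y_n)\|_{\ell^2(A)}\le(1+2C_0^2)t_n$. A single jump gives $G_{\mu_n}(a,y_n)\ge t_n/2$. So $\mu_n\in U_{a,N}$ for large $n$.

By Baire's theorem, some $\mu$ lies in every $U_{a,N}$. If its kernels $K_{y_n}$ converged to a function $K$, then $1\le\|K\|_{\ell^2(A)}\le C_1K(a)$ for every $a\in A$. Squaring and summing over $A$ would give $\#A\le C_1^2$, a contradiction. ∎
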